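# The Lukacs–Olkin–Rubin theorem without densities and without invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X,Y$ be independent random elements of an irreducible symmetric cone, with $X$ not concentrated on an affine hyperplane. We prove that if $X+Y$ is independent of the quotient of $X$ by $X+Y$, formed with any measurable division algorithm, then $X$ and $Y$ have Riesz distributions. For the quotient $(X+Y)^{-1/2}X(X+Y)^{-1/2}$ they are Wishart. No density, moment or invariance condition is assumed. This answers two questions of Kołodziejek.

## 1. Introduction

### Notation

Let $J$ be a simple Euclidean Jordan algebra with unit $e$, rank $r$, dimension $n$, Peirce constant $d$ and inner product $\langle x,y\rangle=\operatorname{tr}(xy)$. Let $\Omega$ be its open symmetric cone and $P$ its quadratic representation. For symmetric matrices, $\Omega$ is the positive definite cone and $P(y)x=yxy$. Let $G$ be the group of linear automorphisms of $\Omega$, and let $K$ be the stabilizer of $e$, a compact group.

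A *multiplication algorithm* is a Borel map $w:\Omega\to G$ with $w(v)e=v$. Its pointwise inverse is a *division algorithm*. For independent $\Omega$-valued $X,Y$ put
$$V=X+Y,\qquad U=w(V)^{-1}X .$$

An ordered Jordan frame $(c_1,\dots,c_r)$ determines principal minors $\Delta_1,\dots,\Delta_r$ and power functions
$$\Delta_p=\Delta_1^{p_1-p_2}\cdots\Delta_{r-1}^{p_{r-1}-p_r}\Delta_r^{p_r},\qquad p\in\mathbb R^r.$$
It also determines a triangular group $\mathcal T\subset G$ acting simply transitively on $\Omega$. Write $t_v$ for the element of $\mathcal T$ with $t_ve=v$. The two standard algorithms are the *symmetric* one, $w(v)=P(v^{1/2})$, and the *Cholesky* one, $w(v)=t_v$.

Call $p$ *admissible* if $p_j>(j-1)d/2$ for all $j$. For admissible $p$ and $a\in\Omega$, the *Riesz law* $R_{p,a}$ has density on $\Omega$ proportional to
$$\Delta_p(x)(\det x)^{-n/r}e^{-\langle a,x\rangle}.$$
It is a *Wishart law* when $p_1=\dots=p_r$.

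### Previous results

Lukacs [Lu] proved that for $r=1$ and nonconstant $X,Y$, independence of $U$ and $V$ characterizes gamma laws. The extensions to higher rank use one of two extra hypotheses.

**Invariance.** Olkin and Rubin [OR] and Casalis and Letac [CL] characterize Wishart laws, including singular ones, assuming that the law of $U$ is rotation invariant.

**Strictly positive densities.**

- For the symmetric algorithm, Bobecka and Wesołowski [BW] obtain Wishart laws from twice differentiable densities. Kołodziejek [K1] needs only continuous densities, on non-octonion cones of rank greater than $2$. Gselmann [Gs] treats measurable densities in rank greater than $2$.
- For the Cholesky algorithm, Hassairi, Lajmi and Zine [HLZ] obtain Riesz laws from twice differentiable densities.
- Kołodziejek [K2] treats continuous densities on all irreducible cones, for $w$ differentiable and homogeneous of degree one. For general $w$ he describes the densities implicitly, through solutions of a multiplicative functional equation.

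Two problems are left open in [K2], and the first is already posed in [K1].

1. Can the invariance and density assumptions be removed simultaneously?
2. Does some algorithm lead to laws other than Riesz laws?

### New results

The answer to the first question is yes, and the answer to the second is no. Put
$$K_{p,q}=\{k\in K:\ \Delta_p\circ k=\Delta_p,\ \Delta_q\circ k=\Delta_q\}.$$

**Theorem 1.** *Let $w$ be any multiplication algorithm. Let $X,Y$ be independent and $\Omega$-valued, with $X$ not concentrated on an affine hyperplane. Then $U$ and $V$ are independent if and only if there are a Jordan frame, admissible $p,q$, and elements $a\in\Omega$, $k_0\in K$ such that*
$$X\sim R_{p,a},\qquad Y\sim R_{q,a},\qquad w(v)\in t_vK_{p,q}k_0\ \text{ for Lebesgue-almost every }v .$$

**Corollary 2.** *Let $X,Y$ be as in Theorem 1. Then $P(V^{-1/2})X$ and $V$ are independent if and only if $X$ and $Y$ are Wishart with the same scale parameter $a$.*

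Corollary 2 is the main theorem of [K1] with no density assumption and no restriction on the irreducible cone. For $r=1$ the hyperplane condition says that $X$ is not constant, as in Lukacs' theorem. In every rank it is necessary for the conclusion.

The main step is a regularity theorem that involves no division algorithm. For $x,y\in\Omega$, let $\lambda(x,y)\in(0,1)^r$ be the ordered list of roots of $\det(x-\lambda(x+y))=0$. These are the eigenvalues of $w(x+y)^{-1}x$, whatever $w$ is.

**Theorem 3.** *Let $X,Y$ be independent and $\Omega$-valued. Assume one of the following.*

*(a) $\lambda(X,Y)$ is independent of $V$, and $X$ is not concentrated on an affine hyperplane.*

*(b) The pair $(\det X/\det V,\ \det Y/\det V)$ is independent of $V$, and $X$ is not concentrated on the zero set of a nonzero polynomial of degree at most $r$.*

*Then there is $a\in\Omega$ such that $X$ and $Y$ have densities $f(x)e^{-\langle a,x\rangle}$ and $g(x)e^{-\langle a,x\rangle}$, where each of $f,g$ has the form*
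$$(\det x)^{-n/r}\int_K\Delta_p(kx)\,\sigma(dk)\tag{1}$$
*with its own admissible $p$ and nonzero finite positive measure $\sigma$. In particular, $f$ and $g$ are strictly positive, smooth and homogeneous on $\Omega$.*

As in [Lu, OR, CL], we work with Laplace transforms. The new device is to tilt by $(\det X\det Y)^s$ and let $s\to\infty$. The resulting central limit theorem supplies the second-order information that invariance supplied in [OR, CL].

## 2. Tools

We use standard Jordan algebra facts from [FK], including the Peirce decomposition and the following.

- For $\gamma\in G$ and $x\in\Omega$, $\det(\gamma x)=\det(\gamma e)\det x$ and $(\gamma x)^{-1}=(\gamma^*)^{-1}x^{-1}$.
- $\nabla\log\det x=x^{-1}$, and the derivative of $x\mapsto x^{-1}$ is $-P(x)^{-1}$.
- $|x|\le\operatorname{tr}x$ for $x\in\overline\Omega$.
- $\Delta_p(tx)=\Delta_p(te)\Delta_p(x)$ for $t\in\mathcal T$. Every continuous homomorphism $\mathcal T\to(0,\infty)$ has the form $t\mapsto\Delta_p(te)$.

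We write $x\le y$ when $y-x\in\overline\Omega$, and $\operatorname{Det}$, $\operatorname{Tr}$ for the determinant and trace of operators on $J$. We also need three classical theorems.

**(A) The gamma integral** [FK, §VII.1]. For $\eta\in\Omega$,
$$\int_\Omega e^{-\langle\eta,x\rangle}\Delta_p(x)(\det x)^{-n/r}dx=\Gamma_\Omega(p)\Delta_p(\eta^{-1}),$$
where $\Gamma_\Omega(p)=(2\pi)^{(n-r)/2}\prod_j\Gamma(p_j-(j-1)d/2)$. The integral converges exactly when $p$ is admissible.

**(B) Positive eigenfunctions** (Furstenberg [Fu], Karpelevich [Ka]). On a Riemannian symmetric space of noncompact type, every positive joint eigenfunction of the invariant differential operators is the Poisson transform, with a real exponent, of a finite positive measure on the maximal boundary. On the space $\Omega\cap\{\det=1\}$, the Poisson kernels with real exponents are the functions $\eta\mapsto\Delta_p(k\eta^{-1})$, with $p\in\mathbb R^r$ taken modulo $\mathbb R(1,\dots,1)$.

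**(C) Triangular subgroups** (Vinberg [V1]; see also [Mo, V2]). Let $S$ be the identity component of a real linear algebraic group. Then $S=TC$, where $C$ is a compact subgroup and $T$ is a connected subgroup that is triangular in some real basis. All maximal connected triangular subgroups of $S$ are conjugate. In the identity component of $G$, one such maximal subgroup is $\mathcal T$.

We use (A) and (B) through the next lemma. The operator $\det(-\partial)$ is defined by $\det(-\partial_\eta)e^{-\langle\eta,x\rangle}=\det(x)e^{-\langle\eta,x\rangle}$.

**Lemma 4.** *Let $F>0$ be smooth and homogeneous on $\Omega$. Suppose that for every $s\ge0$ there is $B(s)>0$ with*
$$D_sF:=(\det)^{s+1}\det(-\partial)\big[(\det)^{-s}F\big]=B(s)F .$$
*Then $F$ is the Laplace transform of a function of the form (1), with $p$ admissible.*

*Proof.* The operators $D_s$ are invariant, and they generate the algebra of invariant differential operators on $\Omega$ [FK, §XIV.1]. Indeed, $D_s$ is a polynomial in $s$, and the coefficient of $s^{r-j}$ has order $j$. Its principal symbol at $e$ is, up to sign, the $j$-th elementary symmetric function of the eigenvalues. These functions generate the rotation-invariant polynomials.

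So $F$ is a joint eigenfunction, and so is its restriction to $\Omega\cap\{\det=1\}$. By (B) and homogeneity,
$$F(\eta)=\int_K\Delta_p(k\eta^{-1})\,\sigma(dk)$$
for some $p\in\mathbb R^r$ and some nonzero finite positive measure $\sigma$. For $r=1$, homogeneity alone gives this.

Apply (A) with exponent $p+(s,\dots,s)$. For large $s$ it gives
$$D_sF=\prod_{j=1}^r\big(s+p_j-(j-1)d/2\big)\,F.$$
Both sides are polynomials in $s$, so this holds for all $s$. Since $B$ has no zero in $[0,\infty)$, $p$ is admissible. Now (A) and Tonelli's theorem finish the proof. ∎

## 3. Proof of Theorem 3

In case (a) let $\Sigma(x,y)=\lambda(x,y)$. In case (b) let $\Sigma(x,y)=(\det x,\det y)/\det(x+y)$. In both cases $\Sigma$ is continuous on $\Omega^2$ and satisfies $\Sigma(\gamma x,\gamma y)=\Sigma(x,y)$ for $\gamma\in G$. Writing $\lambda_j=\lambda_j(X,Y)$, the variables
$$R_1=\frac{\det X}{\det V}=\prod_j\lambda_j,\qquad R_2=\frac{\det Y}{\det V}=\prod_j(1-\lambda_j)$$
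are functions of $\Sigma(X,Y)$.

### Step 1. Tilting

For $\theta\in\Omega$ and $s\ge0$, let $\mathsf P_{\theta,s}$ be the probability whose density with respect to the original probability $\mathsf P$ is proportional to
$$(\det X\det Y)^se^{-\langle\theta,V\rangle}=(R_1R_2)^s\,(\det V)^{2s}e^{-\langle\theta,V\rangle}.$$
This function is bounded and positive, so all these probabilities exist and have the same null sets. Write $\mathsf P_\theta=\mathsf P_{\theta,0}$. The two forms of the density show:

**(I)** Under $\mathsf P_{\theta,s}$, $X$ and $Y$ are independent. The law of $\Sigma(X,Y)$ is its original law reweighted by $(R_1R_2)^s$, and so does not depend on $\theta$.

For $Z\in\{X,Y,V\}$ put
$$M_Z(\theta,s)=\mathsf E\big[(\det Z)^se^{-\langle\theta,Z\rangle}\big],\qquad L_Z(\theta)=M_Z(\theta,0).$$
These functions are finite, positive, analytic in $\theta$ and continuous in $s$. The independence assumptions give
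$$M_X(\theta,s)M_Y(\theta,t)=\mathsf E[R_1^sR_2^t]\,M_V(\theta,s+t).$$
Set $C_Z(s)=M_Z(e,s)/L_Z(e)$ and $N_Z(\theta,s)=M_Z(\theta,s)/(C_Z(s)L_Z(\theta))$. Then
$$N_X(\theta,s)N_Y(\theta,t)=N_V(\theta,s+t),\qquad N_Z(\theta,0)=1.$$
Hence the three functions $N_Z$ coincide and are exponential in $s$. That is, for a single analytic function $\psi$ on $\Omega$,
$$M_Z(\theta,s)=C_Z(s)\,e^{s\psi(\theta)}L_Z(\theta).\tag{2}$$

From now on $Z\in\{X,Y\}$. For $\theta+\eta\in\Omega$, equation (2) gives
$$\mathsf E_{\theta,s}\,e^{-\langle\eta,Z\rangle}=e^{s(\psi(\theta+\eta)-\psi(\theta))}\,\frac{L_Z(\theta+\eta)}{L_Z(\theta)}.\tag{3}$$
Put
$$m=-\nabla\psi,\qquad H=\nabla^2\psi,\qquad m_Z(\theta)=\mathsf E_\theta Z.$$
By (3), all cumulants of $Z$ under $\mathsf P_{\theta,s}$ are affine in $s$. The mean is $sm+m_Z$ and the covariance is $sH+O(1)$. Letting $s\to\infty$ shows that $m(\theta)\in\overline\Omega$ and that $\psi$ is convex.

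Replace $\eta$ by $\eta/\sqrt s$ in (3) and expand $\psi$ to second order. By the continuity theorem for moment generating functions,
$$\frac{Z-sm(\theta)}{\sqrt s}\Longrightarrow\mathcal N(0,H(\theta))\quad\text{under }\mathsf P_{\theta,s},\text{ as }s\to\infty.\tag{4}$$

Let $b_Z(s)=C_Z(s+1)/C_Z(s)>0$. Since $\det(-\partial)M_Z(\cdot,s)=M_Z(\cdot,s+1)$, we have
$$\det(-\partial)\big[e^{s\psi}L_Z\big]=b_Z(s)\,e^{(s+1)\psi}L_Z.\tag{5}$$
After division by $e^{s\psi}L_Z$, the left side is a polynomial in $s$ of degree at most $r$, and its coefficient of $s^r$ is $\det m$. Thus $b_Z$ is a polynomial, and for a constant $\beta\ge0$,
$$\det m(\theta)=\beta e^{\psi(\theta)}\qquad(\theta\in\Omega).\tag{6}$$

### Step 2. The constant $\beta$ is positive

Suppose $\beta=0$. Fix $\theta$ and write $m=m(\theta)$. Let $c\ne0$ be the spectral idempotent of $m$ for the eigenvalue $0$. Let $J=J_1\oplus J_{1/2}\oplus J_0$ be the Peirce decomposition for $c$, and denote components by the same subscripts. Let $\Omega_1$ be the open cone of $J_1$. Then $X_1,Y_1\in\Omega_1$, $m\in J_0$, and $\Omega_1+m\subset\Omega$.

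*The $J_1$-components do not depend on $s$.* For $\xi\in\overline{\Omega}_1$, the function $\tau\mapsto\psi(\theta+\tau\xi)$ is convex and nonincreasing on $[0,\infty)$. Its derivative at $0$ is $-\langle m,\xi\rangle=0$, so it is constant.

Every $\theta'\in\theta+\overline\Omega_1$ therefore minimizes the convex function $\psi+\langle m,\cdot\rangle$, as $\theta$ does. Hence $m(\theta')=m$. Moreover, (3) with $\eta\in\Omega_1$ shows that the law of $(X_1,Y_1)$ under $\mathsf P_{\theta',s}$ does not depend on $s$.

*They are bounded.* Choose $\delta>0$ with $\mathsf P(R_1R_2>2\delta)>0$. By (I),
$$\mathsf P_{\theta,s}(R_1R_2\le\delta)\le 2^{-s}/\mathsf P(R_1R_2>2\delta)\longrightarrow0.$$
When $R_1R_2>\delta$, all $\lambda_j$ lie in $(\delta,1-\delta)$. Then $\delta Y\le X\le\delta^{-1}Y$, and so
$$\delta Y_1\le X_1\le\delta^{-1}Y_1.$$
The probability of this last event does not depend on $s$, so it equals $1$. By independence and Fubini's theorem, $X_1$ and $Y_1$ have compact supports contained in $\Omega_1$.

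*Passing to the limit.* The map $\gamma_s=P(c+s^{-1/2}(e-c))\in G$ satisfies
$$\gamma_sX=X_1+s^{-1/2}X_{1/2}+s^{-1}X_0 .$$
By (4), under $\mathsf P_{\theta',s}$ the last term tends to $m$ in probability, and the middle term has a centred Gaussian limit. On the other hand,
$$|s^{-1/2}X_{1/2}|\le|\gamma_sX|\le\operatorname{tr}(\gamma_sX)=\operatorname{tr}X_1+s^{-1}\operatorname{tr}X_0.$$
The right side is below a fixed constant with probability tending to $1$. So the Gaussian limit is bounded, and hence is zero.

The same holds for $Y$. By invariance and continuity of $\Sigma$, the law of $\Sigma(X,Y)$ under $\mathsf P_{\theta',s}$ converges to the law under $\mathsf P_{\theta'}$ of
$$\Sigma'=\Sigma(X_1+m,\,Y_1+m).$$
By (I), this law is the same for all $\theta'\in\theta+\overline\Omega_1$.

*The contradiction.* Choose $\xi\in\Omega_1$ such that $\langle\xi,\cdot\rangle$ has a unique minimizer on the support of $X_1$ and a unique minimizer on that of $Y_1$. Almost every $\xi$ works, because the support function of a compact set is differentiable almost everywhere. Under $\mathsf P_{\theta+\tau\xi}$, as $\tau\to\infty$, the pair $(X_1,Y_1)$ converges in law to the pair of minimizers. The law of $\Sigma'$ does not depend on $\tau$, so $\Sigma'$ is almost surely constant.

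In case (a), use the identity
$$\sum_j\frac{\lambda_j(x,y)}{1-\lambda_j(x,y)}=\langle x,y^{-1}\rangle.$$
It shows that $\langle X_1,Y_1^{-1}\rangle$ is almost surely constant, the inverse being taken in $J_1$. By Fubini's theorem, $\langle X,y^{-1}\rangle$ is almost surely constant for some $y\in\Omega_1$. So $X$ lies in an affine hyperplane.

In case (b), $\det(X_1+m)/\det(Y_1+m)$ is almost surely constant. By independence, so is $\det(X_1+m)$. This is a nonconstant polynomial in $X$ of degree at most $r$.

Both conclusions contradict the hypotheses. Hence $\beta>0$, and $m(\theta)\in\Omega$ for all $\theta$. Differentiating the logarithm of (6) now gives
$$Hm^{-1}=m.\tag{7}$$

### Step 3. The normalized Hessian is a projection

Define the positive semidefinite operator
$$A(\theta)=P(m^{-1/2})\,H\,P(m^{-1/2}).$$
By (7), $Ae=e$. We claim that $A(\theta)$ is an orthogonal projection whose rank $N$ does not depend on $\theta$.

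Let
$$Q=-\log(4^rR_1R_2)=-\sum_j\log\big(1-(2\lambda_j-1)^2\big)\ge0.$$
The numbers $2\lambda_j-1$ are the eigenvalues of $P(V^{-1/2})(X-Y)$. By (4) and independence, under $\mathsf P_{\theta,s}$,
$$\sqrt{2s}\,P(V^{-1/2})(X-Y)=P\Big(\big(\tfrac{V}{2s}\big)^{-1/2}\Big)\frac{X-Y}{\sqrt{2s}}\Longrightarrow\zeta,\qquad\zeta\sim\mathcal N(0,A(\theta)).$$
Hence $sQ\Rightarrow|\zeta|^2/2$.

Put $\varphi(s)=\mathsf Ee^{-sQ}$. By (I), for $\tau\ge1$,
$$\frac{\varphi(\tau s)}{\varphi(s)}=\mathsf E_{\theta,s}\,e^{-(\tau-1)sQ}\longrightarrow\operatorname{Det}\big(I+(\tau-1)A(\theta)\big)^{-1/2}.$$
The left side does not involve $\theta$. As in Karamata's theory of regular variation, its limit is multiplicative in $\tau$, because
$$\frac{\varphi(\tau\tau's)}{\varphi(s)}=\frac{\varphi(\tau\tau's)}{\varphi(\tau's)}\cdot\frac{\varphi(\tau's)}{\varphi(s)}.$$
A nonzero multiplicative polynomial is a monomial. So $\operatorname{Det}(I+(\tau-1)A(\theta))=\tau^N$, with $N$ independent of $\theta$. Thus $A(\theta)$ has exactly $N$ nonzero eigenvalues, all equal to $1$. This proves the claim.

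### Step 4. An Euler identity

We claim that there are constants $\alpha_X,\alpha_Y>0$ such that
$$\langle m(\theta)^{-1},m_Z(\theta)\rangle=\alpha_Z\qquad(\theta\in\Omega).\tag{8}$$

Fix $\theta$ and put $W=P(m^{-1/2})Z-se$. Let $\varepsilon_j$ be the $j$-th elementary symmetric function of the eigenvalues, a homogeneous polynomial of degree $j$ on $J$. By (2) and (6),
$$\frac{b_Z(s)}\beta=\mathsf E_{\theta,s}\det(se+W)=\sum_{j=0}^rs^{r-j}\,\mathsf E_{\theta,s}\,\varepsilon_j(W).$$
The mean of $W$ is $P(m^{-1/2})m_Z$, which does not depend on $s$. Its covariance is $sA+O(1)$, and its higher cumulants are $O(s)$. So its moments of order $j$ are $O(s^{\lfloor j/2\rfloor})$, and the terms with $j\ge3$ contribute $O(s^{r-2})$. For the other terms,
$$\mathsf E_{\theta,s}\,\varepsilon_1(W)=\langle m^{-1},m_Z\rangle,$$
$$\mathsf E_{\theta,s}\,\varepsilon_2(W)=\tfrac12\mathsf E_{\theta,s}\big[(\operatorname{tr}W)^2-|W|^2\big]=\tfrac s2\big(\langle Ae,e\rangle-\operatorname{Tr}A\big)+O(1).$$
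Here $\langle Ae,e\rangle=r$ and $\operatorname{Tr}A=N$. The coefficient of $s^{r-1}$ in $b_Z(s)/\beta$ is therefore
$$\langle m^{-1},m_Z\rangle+(r-N)/2.$$
Neither this coefficient nor $N$ depends on $\theta$, which proves (8).

### Step 5. The projection is the identity

First we show that $\inf_\Omega|m|=0$. Solve $\dot\theta=m(\theta)^{-1}$ from any $\theta_0\in\Omega$. By (7), along the solution $\dot m=-Hm^{-1}=-m$. Thus
$$m(\theta(\tau))=e^{-\tau}m(\theta_0),\qquad\theta(\tau)=\theta_0+(e^\tau-1)\,m(\theta_0)^{-1}.$$
For bounded $\tau\ge0$ this stays in a compact subset of $\Omega$. So the solution exists for all $\tau\ge0$, and $m(\theta(\tau))\to0$.

Suppose $N<n$, and fix any $\theta$. The map $m$ has constant rank $N$, so there is $\theta'\neq\theta$ with $m(\theta')=m(\theta)$. Both points minimize the convex function $\psi+\langle m(\theta),\cdot\rangle$. Hence $m$ is constant on the segment joining them.

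Let $\xi$ be the unit vector in the direction $\theta'-\theta$. Applying (8) along the segment gives
$$\mathsf E_\theta\Big[\big(\langle m(\theta)^{-1},X\rangle-\alpha_X\big)e^{-\tau\langle\xi,X\rangle}\Big]=0,\qquad0\le\tau\le|\theta'-\theta|.$$
By uniqueness of two-sided Laplace transforms,
$$\mathsf E_\theta\big[\langle m(\theta)^{-1},X\rangle\ \big|\ \langle\xi,X\rangle\big]=\alpha_X.$$
Since $e\le|m|\,m^{-1}$, we have
$$|\langle\xi,X\rangle|\le\operatorname{tr}X\le|m(\theta)|\,\langle m(\theta)^{-1},X\rangle.$$
Conditioning on $\langle\xi,X\rangle$ gives $|\langle\xi,X\rangle|\le\alpha_X|m(\theta)|$ almost surely.

Now take a sequence of points $\theta$ along which $m(\theta)\to0$ and the corresponding unit vectors $\xi$ converge, say to $\xi_\infty$. Then $\langle\xi_\infty,X\rangle=0$ almost surely, contrary to the hypothesis. Hence $N=n$, that is, $H=P(m)$.

### Step 6. The densities

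The derivative of $\theta\mapsto m(\theta)^{-1}$ is $P(m)^{-1}H=I$. Together with (6), this gives $a\in\overline\Omega$ such that
$$m(\theta)=(\theta+a)^{-1},\qquad e^{\psi(\theta)}=\frac1{\beta\det(\theta+a)}.\tag{9}$$

By (2), the Mellin transform of $\det(\theta+a)\det X$ under $\mathsf P_\theta$ does not depend on $\theta$. So its law is a fixed law on $(0,\infty)$. As $\theta\to0$, $\mathsf P_\theta\to\mathsf P$ in total variation, so this is also the law of $\det a\,\det X$ under $\mathsf P$. Hence $\det a>0$ and $a\in\Omega$.

Let $\mu(dx)=e^{\langle a,x\rangle}\mathsf P(Z\in dx)$, and let $F$ be its Laplace transform. On $a+\Omega$ we have $F(\eta)=L_Z(\eta-a)$, and (8) reads
$$\langle\eta,\nabla\log F(\eta)\rangle=-\alpha_Z.$$
Thus $F(\tau\eta)=\tau^{-\alpha_Z}F(\eta)$ for $\eta\in a+\Omega$ and $\tau\ge1$. By uniqueness of Laplace transforms, the image of $\mu$ under $x\mapsto\tau x$ is $\tau^{-\alpha_Z}\mu$. Every $\eta\in\Omega$ has $\tau\eta\in a+\Omega$ for large $\tau$. So $F$ is finite, analytic and homogeneous on all of $\Omega$.

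By (5) and (9), $D_sF=\beta^{-1}b_Z(s)F$ on $a+\Omega$ for all $s\ge0$. By analyticity this holds on $\Omega$. Lemma 4 shows that $\mu$ has a density of the form (1). This applies to $Z=X$ and to $Z=Y$, with the same $a$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

Suppose that $X,Y$ have densities $fe^{-\langle a,\cdot\rangle}$ and $ge^{-\langle a,\cdot\rangle}$. In the density of $(X,V)$, substitute $x=w(v)u$ for each fixed $v$. This substitution is linear, so it needs no regularity of $w$ beyond measurability. It shows that $(U,V)$ has density
$$|\operatorname{Det}w(v)|\,e^{-\langle a,v\rangle}f(w(v)u)\,g(w(v)(e-u))\tag{10}$$
on $\mathcal D\times\Omega$, where $\mathcal D=\Omega\cap(e-\Omega)$.

### Sufficiency

For Riesz laws and $w(v)\in t_vK_{p,q}k_0$, we have
$$f(w(v)x)=\frac{f(v)}{f(e)}\,f(k_0x),$$
and likewise for $g$. So (10) factorizes, and $U,V$ are independent.

### Necessity

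Assume that $U$ and $V$ are independent. Then $\lambda(X,Y)$, the spectrum of $U$, is independent of $V$. Theorem 3(a) provides $a\in\Omega$ and positive, smooth, homogeneous $f,g$ for which (10) holds. Consider the closed subgroup
$$S=\{\gamma\in G:\ (f\circ\gamma)/f\text{ and }(g\circ\gamma)/g\text{ are constant on }\Omega\},$$
and let $S^\circ$ be its identity component.

**$S^\circ$ is transitive on $\Omega$.** The density (10) factorizes almost everywhere and is continuous in $u$. By Fubini's theorem there are a set $\Omega'\subset\Omega$ of full measure and a point $v_0\in\Omega'$ such that
$$f(w(v)u)\,g(w(v)(e-u))=C(v)\,f(w(v_0)u)\,g(w(v_0)(e-u))$$
for all $v\in\Omega'$ and all $u\in\mathcal D$, with $C(v)>0$.

Following [K2], put $u=\tau x$ with $x\in\Omega$, cancel the power of $\tau$ using homogeneity of $f$, and let $\tau\to0$. This gives
$$f(w(v)x)\,g(v)=C(v)\,f(w(v_0)x)\,g(v_0).$$
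Taking $u=e-\tau x$ gives the corresponding identity for $g$. Hence
$$w(v)w(v_0)^{-1}\in S\qquad(v\in\Omega').\tag{11}$$

In particular $Sv_0\supset\Omega'$. Since $S$ has at most countably many components, some $S^\circ$-orbit has positive measure. By Sard's theorem that orbit is open. It is also closed, because $S^\circ$ is closed in $G$ and $G$ acts properly on $\Omega$. So the orbit is $\Omega$.

**$S^\circ$ is the identity component of an algebraic group.** By transitivity, choose $B_1,\dots,B_n$ in the Lie algebra of $S$ such that $B_1e,\dots,B_ne$ is a basis of $J$. By the definition of $S$, each function
$$x\mapsto\langle\nabla\log f(x),B_ix\rangle$$
is constant. Cramer's rule shows that $\rho_f=\nabla\log f$ is a rational map. The same is true of $\rho_g=\nabla\log g$.

Let $\widehat S$ be the group of all $\gamma\in GL(J)$ that satisfy, identically in $x$,
$$\det(\gamma x)=\det(\gamma e)\det x,\qquad\gamma^*\rho_f(\gamma x)=\rho_f(x),\qquad\gamma^*\rho_g(\gamma x)=\rho_g(x).$$
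Clearing denominators shows that $\widehat S$ is a real algebraic group, and it contains $S$. Its identity component preserves $\Omega$, which is a connected component of $\{\det\ne0\}$. By the last two identities, that identity component lies in $S$. Thus $\widehat S^\circ=S^\circ$.

**$S$ contains the triangular group of a frame.** We argue as in Vinberg's theory of homogeneous cones [V2]. By (C), $S^\circ=TC$ with $T$ connected triangular and $C$ compact. Averaging over $C$ gives a point of $\Omega$ fixed by $C$, so $T$ is transitive on $\Omega$.

By the conjugacy statement in (C) and the decomposition $G=K\mathcal T$, we have $T\subset k\mathcal Tk^{-1}$ for some $k\in K$. The larger group is simply transitive, so equality holds. Replacing the frame $(c_j)$ by $(kc_j)$, we may assume $\mathcal T\subset S$.

**Conclusion.** The map $t\mapsto f(te)/f(e)$ is now a continuous homomorphism $\mathcal T\to(0,\infty)$, and likewise for $g$. So for some $p,q\in\mathbb R^r$,
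$$f=f(e)\,\Delta_p\,(\det)^{-n/r},\qquad g=g(e)\,\Delta_q\,(\det)^{-n/r}.$$
By (A), $p$ and $q$ are admissible. Thus $X\sim R_{p,a}$ and $Y\sim R_{q,a}$.

Finally, write $w(v)=t_vk(v)$ with $k(v)\in K$. By (11) and $\mathcal T\subset S$,
$$k(v)k(v_0)^{-1}\in S\cap K=K_{p,q}\qquad(v\in\Omega').$$
Take $k_0=k(v_0)$. This proves Theorem 1. ∎

### Proof of Corollary 2

For Wishart laws $K_{p,q}=K$, so Theorem 1 gives independence.

Conversely, assume independence and apply Theorem 1. By continuity, $t_v^{-1}P(v^{1/2})\in K_{p,q}k_0$ for every $v$. Taking $v=e$ gives $k_0\in K_{p,q}$. Hence
$$\Delta_p(P(v^{1/2})x)=\Delta_p(v)\Delta_p(x),$$
and in particular $\Delta_p(v^2)=\Delta_p(v)^2$.

For $j<r$, choose $z$ in the Peirce space $J_{j,j+1}$ with $z^2=c_j+c_{j+1}$. The $j$-th principal minor of $\exp(\tau z)$ is $\cosh\tau$, and all its other principal minors are $1$. Taking $v=\exp z$ gives
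$$(\cosh2)^{p_j-p_{j+1}}=(\cosh^21)^{p_j-p_{j+1}},$$
so $p_j=p_{j+1}$. The same argument applies to $q$. ∎

## 5. Sharpness and scope

**The hyperplane condition cannot be dropped.** Let $X,Y$ be diagonal matrices whose diagonal entries are independent gamma variables with a common scale. Then $U$ and $V$ are independent for both standard algorithms, but $X$ and $Y$ have no densities.

**The mixtures in Theorem 3 all occur.** Let $X$ have any density allowed by (1), and let $Y$ be Wishart with the same $a$. Given the mixing variable $k$, both laws are Riesz for a common frame. By (10), $\lambda(X,Y)$ is then independent of $V$, with a law that does not depend on $k$. So $\lambda(X,Y)$ is independent of $V$ unconditionally.

**Values in the closed cone.** Theorem 1 remains true for $\overline\Omega$-valued $X,Y$ with $V\in\Omega$ almost surely, provided each of $X,Y$ lies in $\Omega$ with positive probability. Indeed, if $U$ and $V$ are independent, then the event $\{X\in\Omega\}=\{U\in\Omega\}$ is independent of $V$. Cancelling $L_Y$ gives
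$$\mathsf E\big[1_{\{X\in\Omega\}}e^{-\langle\theta,X\rangle}\big]=\mathsf P(X\in\Omega)\,L_X(\theta).$$
By uniqueness of Laplace transforms, $\mathsf P(X\in\Omega)\in\{0,1\}$. The same holds for $Y$.

**Theorem 1 fails for almost surely singular summands.** Let $x$ have any density on $(0,\infty)\times\mathbb R$, and put $X=xx^{\mathsf T}$ and $Y=\operatorname{diag}(0,1)$. Then $X$ lies in no affine hyperplane, while the Cholesky quotient is the constant $\operatorname{diag}(1,0)$.

We do not classify the singular solutions, or those concentrated on hyperplanes.
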